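\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\QCSP{QCSP}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the classification for\\ quantified equality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhuk, Martin and Wrona that
$\QCSP(\mathbb{N};x=y\rightarrow y=z)$ is PSpace-complete. Our reduction from Quantified $3$-Satisfiability uses two constraints for each quantifier and three for each clause. With the earlier work of Bodirsky and Chen, the theorem yields the trichotomy for the QCSP over equality languages.
\end{abstract}

\section{Introduction}

In the \emph{quantified constraint satisfaction problem} $\QCSP(\Gamma)$, we are given a conjunction of atoms over a fixed \emph{constraint language} $\Gamma$, with every variable quantified universally or existentially, and must decide whether this sentence is true. Forbidding universal quantifiers gives the \emph{constraint satisfaction problem} $\CSP(\Gamma)$.

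Over an infinite domain, the most basic languages are the \emph{equality languages}, whose relations are Boolean combinations of equalities over $\mathbb{N}$. Bodirsky and K\'ara \cite{BK08} classified their CSPs, and Bodirsky and Chen \cite{BC10} took up their QCSPs. The latter work left open the exact complexity for the relation
\[ I(x,y,z) \;:=\; (x=y\rightarrow y=z), \]
for which it established Co-NP-hardness. More than a decade later, Zhuk, Martin and Wrona \cite{ZMW23} proved that $\QCSP(\mathbb{N};I)$ is PSpace-complete. Their construction has since been adapted to prove Co-NP-hardness for certain temporal languages \cite{RSW24}. A related reduction for finite domains, in which the existential player also steers the moves of her opponent, appears in \cite{Zhuk24}.

In this paper we reprove the PSpace-completeness theorem with a simpler reduction. Several ingredients come from \cite{ZMW23}. These are the use of one variable for each literal, the quantifier pattern $\exists\forall$ for an existential Boolean variable, the encoding of a clause by a path of three constraints, and the idea of punishing an illegal universal move by repeating one distinguished value. Chains of $I$-constraints and a pair of reference variables already occur in \cite{BC10}.

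What is new is the simulation of the quantifiers. In \cite{ZMW23}, the universal player has to remember an auxiliary value, which his opponent may change during the game. For each round in which it might change for the last time, the instance has a separate system of constraints running through all later rounds. This gives $n+1$ systems and $\Theta(n^2)$ constraints for $n$ rounds. We keep the auxiliary value in a variable $t_i$, chosen afresh in round $i$. Two local constraints per round then replace all of these systems, and each direction of the proof only has to check that a single round preserves an invariant.

\subsection{The classification}

Call an equality language \emph{negative} if each of its relations is a conjunction of equalities and of disjunctions of disequalities. Call it \emph{positive} if each of its relations is a conjunction of disjunctions of equalities. Our main result, Corollary~\ref{cor:main}, gives the trichotomy in the same way as in \cite{ZMW23}.

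\begin{cor}\label{cor:trichotomy}
Let $\Gamma$ be an equality language with finitely many relations.
\begin{itemize}
\item If $\Gamma$ is negative, then $\QCSP(\Gamma)$ is in Logspace.
\item If $\Gamma$ is positive but not negative, then $\QCSP(\Gamma)$ is NP-complete.
\item In all other cases $\QCSP(\Gamma)$ is PSpace-complete.
\end{itemize}
\end{cor}
\begin{proof}
The first two items are Theorems 6.1 and 7.1 of \cite{BC10}. By Theorem 8.1 of \cite{BC10}, a language that is neither negative nor positive defines $I$ by a formula built from atoms, $\wedge$, $\exists$ and $\forall$. Substituting this formula for each constraint, with fresh bound variables, and passing to prenex form reduces $\QCSP(\mathbb{N};I)$ to $\QCSP(\Gamma)$. Now apply Corollary~\ref{cor:main} and Lemma~\ref{lem:membership}.
\end{proof}

\section{Preliminaries}

We read a prenex sentence as a game. The players Existential (she) and Universal (he) give values to their variables in the order of the prefix, and Existential wins if the quantifier-free part holds at the end. She has a winning strategy if the sentence is true, and he has one if it is false. Within a play, we use the same symbol for a variable and its value.

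\emph{Quantified $3$-Satisfiability} is the problem of evaluating a Boolean sentence
\begin{equation}\label{eq:Phi}
\Phi \;=\; Q_1x_1\,\dots\,Q_nx_n\;(C_1\wedge\dots\wedge C_m),
\end{equation}
where $Q_i\in\{\exists,\forall\}$ and each clause $C_j$ is a disjunction of three literals, not necessarily distinct. This problem is PSpace-complete \cite{SM73,Sto76}, and Corollary~\ref{cor:main} relies on no other outside result. The upper bound is standard.

\begin{lem}\label{lem:membership}
For an equality language $\Gamma$ with finitely many relations, $\QCSP(\Gamma)$ is in PSpace.
\end{lem}
\begin{proof}
All permutations of $\mathbb{N}$ preserve $\Gamma$, so at any point of the game all values not yet played are interchangeable. We may therefore restrict the $k$th variable to $\{1,\dots,k\}$. Depth-first search solves the resulting finite game in polynomial space.
\end{proof}

We use $I(x,y,z)$ in the equivalent form $x=y\rightarrow x=z$. In particular, it holds whenever $x\neq y$ or $x=z$. The next lemma is the clause path of \cite{ZMW23}.

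\begin{lem}\label{lem:clause}
The implication $u=v=w=f\rightarrow t=f$ is equivalent to
\[ \exists p\,\exists q\;\big(I(f,u,p)\wedge I(p,v,q)\wedge I(q,w,t)\big). \]
\end{lem}
\begin{proof}
If $u=v=w=f$, the three constraints force $p=f$, $q=f$ and $t=f$ in turn. Conversely, for $(p,q)$ we can take $(t,t)$ if $u\neq f$, $(f,t)$ if $v\neq f$, and $(f,f)$ if $w\neq f$ or $t=f$.
\end{proof}

\section{$\QCSP(\mathbb{N};x=y\rightarrow y=z)$}

Let $\Phi$ be as in (\ref{eq:Phi}). We represent the literal $x_i$ by a variable $a_i$ and the literal $\overline{x}_i$ by a variable $b_i$. The \emph{value} of a literal is the value of the variable representing it. Define
\[
\Psi \;=\; \forall f\,\forall t_0\;\;\; Q_1a_1\,\forall b_1\,\exists t_1\;\;\dots\;\;Q_na_n\,\forall b_n\,\exists t_n\;\;
\Big(\bigwedge_{i=1}^{n}(\mathcal A_i\wedge\mathcal B_i)\;\wedge\;\bigwedge_{j=1}^{m}\mathcal K_j\Big),
\]
where
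\[
\begin{array}{lll}
\mathcal A_i: & a_i=t_{i-1}\;\rightarrow\; t_i=t_{i-1} & \text{if } Q_i=\forall,\\[2pt]
\mathcal A_i: & t_i=f\;\rightarrow\; a_i=f & \text{if } Q_i=\exists,\\[2pt]
\mathcal B_i: & b_i=t_{i-1}\;\rightarrow\; t_i=t_{i-1}, & \\[2pt]
\mathcal K_j: & u=v=w=f\;\rightarrow\; t_n=f, & \text{where $u,v,w$ represent the literals of } C_j.
\end{array}
\]
The first three lines are the constraints $I(t_{i-1},a_i,t_i)$, $I(f,t_i,a_i)$ and $I(t_{i-1},b_i,t_i)$. By Lemma~\ref{lem:clause}, each $\mathcal K_j$ can be replaced by three $I$-constraints with two new existential variables, quantified last. Thus $\Psi$ is equivalent to an instance of $\QCSP(\mathbb{N};I)$ with $2n+3m$ constraints, which is computable from $\Phi$ in logarithmic space.

We call the moves $a_i,b_i,t_i$ \emph{round $i$}. The variables should be read as follows.
\begin{enumerate}
\item The value $f$ means false, and $t_i$ is the value that means true after round $i$.
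\item If Existential ever gets to play $t_i=f$, she wins by playing $f$ from then on.
\item Universal can prevent this by giving the value $t_{i-1}$ to one of the two literals of round $i$. When $Q_i=\exists$, Existential prevents it herself if she plays $a_i\neq f$, and then Universal is free to play $b_i=f$.
\end{enumerate}

\begin{thm}\label{thm:equivalence}
$\Psi$ is true over $\mathbb{N}$ if and only if $\Phi$ is true.
\end{thm}

The two directions are the following lemmas. In each, one player consults a winning strategy in a play of $\Phi$ that is built alongside the play of $\Psi$.

\begin{lem}\label{lem:forward}
$\Phi\rightarrow\Psi$.
\end{lem}
\begin{proof}
Fix a winning strategy for Existential in $\Phi$. In round $i$ of $\Psi$ she will satisfy $\mathcal A_i$ and $\mathcal B_i$ and maintain the following invariant, which is trivial for $i=0$.
\begin{quote}
If $t_i\neq f$, then $t_i=t_0$, the variables $x_1,\dots,x_i$ have been set consistently with her strategy, and every literal made true so far has value $t_0$.
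\end{quote}

Suppose $t_{i-1}=f$. She plays $t_i=f$, and also $a_i=f$ if $Q_i=\exists$. The conclusions of $\mathcal A_i$ and $\mathcal B_i$ are then true, and the invariant holds vacuously.

Suppose instead that $t_{i-1}=t_0\neq f$. If $Q_i=\exists$, she plays $a_i=t_0$ when her strategy makes $x_i$ true, and $a_i=f$ when it makes $x_i$ false. For either quantifier, once $a_i$ and $b_i$ are known, she plays
\[
t_i=\begin{cases} t_0 & \text{if } a_i=t_0 \text{ or } b_i=t_0,\\ f & \text{otherwise.}\end{cases}
\]
This rule satisfies $\mathcal B_i$, and it satisfies $\mathcal A_i$ when $Q_i=\forall$. When $Q_i=\exists$, note that $t_i=f$ implies $a_i\neq t_0$ and hence $a_i=f$, so again $\mathcal A_i$ holds. If $t_i=f$, the invariant is vacuous. If $t_i=t_0$, set $x_i$ to true when $a_i=t_0$, and to false otherwise, in which case $b_i=t_0$. For $Q_i=\exists$ this is the move of her strategy, and for $Q_i=\forall$ she treats it as her opponent's move. So the invariant is maintained.

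After round $n$, either $t_n=f$, or every clause contains a true literal, whose value is $t_0\neq f$. In both cases every $\mathcal K_j$ holds.
\end{proof}

\begin{lem}\label{lem:backward}
$\Psi\rightarrow\Phi$.
\end{lem}
\begin{proof}
Suppose $\Phi$ is false, and fix a winning strategy for Universal in $\Phi$. We show that he wins $\Psi$. We may assume that Existential never violates $\mathcal A_i$ or $\mathcal B_i$, since otherwise she loses. He opens with $f\neq t_0$ and maintains the following invariant.
\begin{quote}
We have $t_i\neq f$, the variables $x_1,\dots,x_i$ have been set consistently with his strategy, and every literal made false so far has value $f$.
\end{quote}
There are three cases for round $i$.
\begin{itemize}
\item $Q_i=\forall$. His strategy sets $x_i$. He gives the value $f$ to the false literal and the value $t_{i-1}$ to the true one. Then $\mathcal A_i$ or $\mathcal B_i$ forces $t_i=t_{i-1}\neq f$.
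\item $Q_i=\exists$ and she plays $a_i=f$. He treats this as the move making $x_i$ false, and plays $b_i=t_{i-1}$. Then $\mathcal B_i$ forces $t_i=t_{i-1}\neq f$.
\item $Q_i=\exists$ and she plays $a_i\neq f$. He treats this as the move making $x_i$ true, and plays $b_i=f$. Then $\mathcal A_i$ forces $t_i\neq f$.
\end{itemize}
After round $n$, some clause $C_j$ is false. Its three literals have value $f$ while $t_n\neq f$, so $\mathcal K_j$ fails.
\end{proof}

Theorem~\ref{thm:equivalence} and Lemma~\ref{lem:membership} now give the main result.

\begin{cor}\label{cor:main}
$\QCSP(\mathbb{N};x=y\rightarrow y=z)$ is PSpace-complete.
\end{cor}

We remark that the only property of $\mathbb{N}$ used in Theorem~\ref{thm:equivalence} is that Universal can open with two different values. The same reduction is therefore correct over every domain with at least two elements.

\section{Conclusions}

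The PSpace-hardness of $\QCSP(\mathbb{N};I)$ follows from a local reduction of linear size. The number of quantifier alternations in $\Psi$ grows with the number of variables of $\Phi$, even when $\Phi$ is purely existential. This is to be expected, since the problem falls into Co-NP when alternation is bounded. That result is part of a separate classification in \cite{ZMW23}, which we have neither used nor reproved. It would be interesting to know whether the constraints $\mathcal A_i$ and $\mathcal B_i$ also simplify the Co-NP-hardness proof for temporal languages in \cite{RSW24}.

\end{document}
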